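\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}

\title{A Simpler and Better Approximation for Interdependent SOS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lu, Sun and Zhou proved that a single item can be sold truthfully, in polynomial time, with a $3.31543$-approximation to the optimal welfare when the interdependent valuations are submodular over signals (SOS). We give a short, self-contained proof of their theorem, using a mechanism defined by one formula. The proof yields the better ratio $17/6<2.834$, and it extends to private valuation functions.
\end{abstract}

\section{Introduction}

A bidder often cannot tell what an item is worth to her without knowing what her competitors know. A firm bidding for a drilling right, for instance, would revise its estimate if it saw the other firms' surveys. In the interdependent value model of Milgrom and Weber~\cite{MW}, each agent $i$ observes a private signal $s_i$, and her value is a publicly known function $v_i(\bs)$ of the whole signal profile.

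If these functions are unrestricted, no truthful auction has a better worst-case welfare guarantee than picking the winner at random~\cite{EFFG}. Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK} showed that diminishing returns in the signals, the SOS condition, make a constant ratio possible. They obtained the ratio $4$ by random sampling, together with a lower bound of $2$.

Lu, Sun and Zhou~\cite{LSZ} were the first to go below $4$ for general signals. Their main theorem gives a polynomial-time, ex-post IC \& IR mechanism with ratio $3.31543$. The proof analyzes two mechanisms, one based on the agents' contributions and one on biased sampling, and then optimizes over the bias and over mixtures of the two. Recently Feldman~\cite{Feldman} obtained the ratio $3$ for finite signal spaces, under a stronger notion of truthfulness. Her mechanism scans the agents in random order and assigns each a designated rival and two thresholds. Its analysis counts welfare across twelve arrangements of three blocks of agents.

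\subsection*{Our contributions}

We prove the theorem of~\cite{LSZ} with one mechanism and no probabilistic argument.

First, we attach to each signal profile the threshold $t$ for which the values exceed $t$ by a total of exactly $3t$. This threshold is a maximum of nonnegative linear combinations of the values, so it inherits a basic property of SOS functions: if $t_i$ is the threshold after agent $i$'s signal is set to zero, then the drops $t-t_i$ add up to at most $t$.

Second, we let agent $i$ win with a probability that is a fixed non-decreasing function of $v_i(\bs)/t_i$. She has no influence on $t_i$, which gives truthfulness. Feasibility and the welfare bound each follow by summing one elementary inequality over the agents. The resulting ratio $17/6$ is smaller than both ratios above.

Finally, a small change in $t_i$ gives the same ratio when the valuation functions are private too. The best previous ratio we know of in that model is $5$~\cite{EFMM}.

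\subsection*{Related works}

The closest technique is the eating mechanism of Eden, Feldman, Mauras and Mohan~\cite{EFMM} for private valuations, a model studied earlier in~\cite{EGZ,EFGMM}. It also computes a separate cutoff for each agent, with her signal zeroed out in her rivals' values, and allocates according to her excess over the cutoff. It works with logarithms of the values and proves feasibility by LP duality. What is new here is the choice of a cutoff that is convex in the values, and of an allocation function to match.

Several other ingredients are known. Lemma~\ref{lem:pay} is Myerson's payment rule~\cite{Myerson}, as used for interdependent values in~\cite{RT,EGZ}. Lemma~\ref{lem:sos} appears in~\cite{EGZ,LSZ} and is called the self-bounding property in~\cite{EFGMM}. We include the short proofs of both. We pass from Lemma~\ref{lem:sos} to our threshold in the same way that~\cite{LSZ} pass from it to the largest value. The equation for the threshold is a deterministic variant of the one in Samuel-Cahn's proof of the prophet inequality~\cite{SC}.

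As in~\cite{LSZ}, our agents maximize expected utility over the final lottery. Feldman's mechanism is \emph{universally} truthful, that is, a lottery over deterministic truthful mechanisms. She proves that for SOS valuations and $n\ge3$ agents no such mechanism has ratio below $3$ \cite[Theorem~3.9]{Feldman}. Our result therefore does not replace hers, and together they show that the two notions of truthfulness have different optimal ratios. For binary signals the optimal ratio is $2$~\cite{AT}.

\section{Preliminaries}

One item is sold to $n$ agents. Agent $i$ has a private signal $s_i$ from a set $\mathcal{S}_i\subseteq[0,\infty)$ that contains $0$. We write $\bs=(s_1,\dots,s_n)$, and $(\bs_{-i},s_i')$ for the profile in which $s_i$ is replaced by $s_i'$. The valuations $v_i(\bs)$ are public, nonnegative and weakly increasing in every signal, and are accessed by value queries. The optimal welfare is $v_{(1)}(\bs)=\max_i v_i(\bs)$. We write $a^+=\max\{a,0\}$.

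\begin{definition}[SOS]
A valuation $v$ is \emph{submodular over signals} if, whenever $s_i'\ge s_i$ and $\bs'_{-i}\ge\bs_{-i}$ coordinatewise,
\[
v(\bs'_{-i},s_i')-v(\bs'_{-i},s_i)\le v(\bs_{-i},s_i')-v(\bs_{-i},s_i).
\]
\end{definition}

On reports $\bs$, a mechanism gives the item to agent $i$ with probability $x_i(\bs)$ and charges her $p_i(\bs)$. Feasibility requires $\sum_i x_i(\bs)\le1$. The mechanism is an $\alpha$-approximation if $\sum_i x_i(\bs)v_i(\bs)\ge v_{(1)}(\bs)/\alpha$ for every $\bs$.

\begin{definition}
A mechanism is \emph{ex-post incentive compatible and individually rational (IC \& IR)} if, for all $i$, $\bs$ and $s_i'$,
\[
x_i(\bs)v_i(\bs)-p_i(\bs)\ \ge\ \max\bigl\{0,\ x_i(\bs_{-i},s_i')\,v_i(\bs)-p_i(\bs_{-i},s_i')\bigr\}.
\]
\end{definition}

\begin{lemma}\label{lem:pay}
Suppose that each agent $i$ wins with probability $g_i(z)$, where $z$ is her value at the reported profile and $g_i:[0,\infty)\to[0,1]$ is a non-decreasing function that does not depend on her own report. Then charging her $z\,g_i(z)-\int_0^z g_i$ is ex-post IC \& IR.
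\end{lemma}

\begin{proof}
Let $z$ be her true value. The truthful report gives her utility $\int_0^z g_i\ge0$. A report that produces the value $z'$ gives her $(z-z')g_i(z')+\int_0^{z'}g_i$, which is at most $\int_0^z g_i$ because $g_i$ is non-decreasing.
\end{proof}

\section{The Threshold}

We want to reward each agent for the amount by which her value exceeds a threshold. To secure welfare, the threshold should leave a substantial total excess, whether one agent is far ahead or many are tied. To keep the total probability bounded, it should not drop much when signals are zeroed out one at a time. Both needs are met by
\[
T(\bw)=\max_{S\subseteq[n]}\ \frac{\sum_{j\in S}w_j}{|S|+3},\qquad \bw\in[0,\infty)^n.
\]
For a given profile $\bs$, put
\[
t=T\bigl(v_1(\bs),\dots,v_n(\bs)\bigr),\qquad
t_i=T\bigl(v_1(\bs_{-i},0),\dots,v_n(\bs_{-i},0)\bigr).
\]
The next lemma is our only use of the SOS condition.

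\begin{lemma}\label{lem:sos}
Every nonnegative SOS function $v$ satisfies $\sum_i\bigl(v(\bs)-v(\bs_{-i},0)\bigr)\le v(\bs)$.
\end{lemma}

\begin{proof}
Let $\bs^i=(s_1,\dots,s_i,0,\dots,0)$. By SOS, the $i$th term is at most $v(\bs^i)-v(\bs^{i-1})$. These bounds add up to $v(\bs)-v(\mathbf{0})\le v(\bs)$.
\end{proof}

\begin{lemma}\label{lem:threshold}
At every profile $\bs$ we have $0\le t_i\le t$ for all $i$, and
\[
\sum_i\bigl(v_i(\bs)-t\bigr)^+=3t,\qquad\qquad \sum_i(t-t_i)\le t.
\]
\end{lemma}

\begin{proof}
The bounds $0\le t_i\le t$ hold because $T$ and the valuations are nonnegative and monotone.

The definition of $t$ says that $\sum_{j\in S}(v_j(\bs)-t)\le 3t$ for every $S$, with equality for some set $S^*$. The maximum of the left side over all $S$ is $\sum_j(v_j(\bs)-t)^+$, which proves the identity.

Keep $S^*$ fixed and consider the SOS function $u=\frac{1}{|S^*|+3}\sum_{j\in S^*}v_j$. It satisfies $u(\bs)=t$ and $u(\bs_{-i},0)\le t_i$. Lemma~\ref{lem:sos} applied to $u$ gives the last inequality.
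\end{proof}

\section{Mechanism}

Let $f(r)=0$ for $0\le r\le1$, and
\[
f(r)=\frac1{17}\min\Bigl\{3(r-1),\ 8\Bigl(1-\frac1r\Bigr)\Bigr\}\qquad\text{for }1<r\le\infty .
\]
This function is non-decreasing, with $f(\infty)=8/17$. We read $z/0$ as $\infty$ for $z>0$, and $0/0$ as $0$.

\medskip
\noindent\textbf{Threshold Mechanism:} Agent $i$ receives the item with probability
\[
x_i(\bs)=f\bigl(v_i(\bs)/t_i\bigr)
\]
and pays according to Lemma~\ref{lem:pay}.

\medskip
The two terms in $f$ let us charge an agent's probability to the two sums in Lemma~\ref{lem:threshold}, at rates $3$ and $8$. This explains the denominator $17=3\cdot3+8\cdot1$.

\begin{theorem}\label{thm:main}
For SOS valuations, the Threshold Mechanism is feasible, is ex-post IC \& IR, runs in polynomial time, and is a $17/6$-approximation to the optimal welfare. In particular, it is a $3.31543$-approximation.
\end{theorem}

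\begin{proof}
Fix $\bs$ and abbreviate $v_i=v_i(\bs)$ and $x_i=x_i(\bs)$. If $t=0$, all $v_i$ and $x_i$ vanish, so feasibility and the welfare bound are trivial. Otherwise, to prove these two claims we rescale the values so that $t=1$, which does not change any $x_i$. With $e_i=(v_i-1)^+$, Lemma~\ref{lem:threshold} becomes
\begin{equation}\label{eq:facts}
0\le t_i\le1,\qquad \sum_i e_i=3,\qquad \sum_i(1-t_i)\le1 .
\end{equation}

\textbf{Correctness:} By \eqref{eq:facts}, the bound $\sum_i x_i\le1$ follows by summing
\begin{equation}\label{eq:charge}
17x_i\le 3e_i+8(1-t_i)
\end{equation}
over all agents. To prove \eqref{eq:charge} we may assume $v_i>t_i$, since otherwise $x_i=0$. If $v_i\le1$, then $17x_i\le8(1-t_i/v_i)\le8(1-t_i)$. If $v_i>1$, consider the inequality
\[
17x_i\,\theta\le3(v_i-\theta)+8(\theta-t_i).
\]
It holds at $\theta=t_i$ by the first term in $f$, and at $\theta=v_i$ by the second. Both sides are affine in $\theta$, so it also holds at $\theta=1\in[t_i,v_i]$, where it is \eqref{eq:charge}.

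\textbf{Approximation:} Since $t_i\le1$, we have $x_i\ge f(v_i)$. As $v_i=1+e_i$ whenever $e_i>0$,
\[
17x_iv_i\ \ge\ \min\{3e_i(1+e_i),\,8e_i\}\ =\ 3e_i+\min\{3e_i^2,\,5e_i\}.
\]
Let $e=\max_i e_i$, so that $0<e\le3$ and $v_{(1)}(\bs)=1+e$. Sum over $i$, keeping the last term only for one agent with $e_i=e$:
\[
17\sum_i x_iv_i\ \ge\ 9+\min\{3e^2,\,5e\}
\ =\ 6(1+e)+\min\{3(e-1)^2,\ 3-e\}\ \ge\ 6\,v_{(1)}(\bs).
\]

\textbf{Monotonicity:} We return to the original scale. The threshold $t_i$ does not depend on $s_i$, and $g_i(z)=f(z/t_i)$ is non-decreasing. By Lemma~\ref{lem:pay}, the mechanism is ex-post IC \& IR.

\textbf{Running time:} Among sets of a given size, the maximum in $T$ is attained by the largest entries, so $T$ is computed by sorting. The whole allocation takes $n(n+1)$ value queries and $O(n^2\log n)$ arithmetic operations. The payments have a closed form. If $v_i>t_i>0$, then
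\[
p_i(\bs)=\frac{3(m_i^2-t_i^2)}{34\,t_i}+\frac{8t_i}{17}\ln\frac{v_i}{m_i},
\qquad\text{where } m_i=\min\{v_i,\,8t_i/3\},
\]
and otherwise $p_i(\bs)=0$.
\end{proof}

\section{Private Valuations}

This section is an extension and is not needed for Theorem~\ref{thm:main}. In the model of~\cite{EGZ}, agent $i$ reports both her signal and her valuation function, which is nonnegative, weakly increasing and SOS. Ex-post IC must now hold against misreports of both.

The threshold $t_i$ depends on the entry $v_i(\bs_{-i},0)$, which agent $i$ could now manipulate. Following~\cite{EFMM}, we put her actual value $v_i(\bs)$ in that entry.

\begin{theorem}
For private SOS valuations there is a polynomial-time, ex-post IC \& IR mechanism that is a $17/6$-approximation to the optimal welfare.
\end{theorem}

\begin{proof}
Let $\bw^i=(v_j(\bs_{-i},0))_{j\ne i}$, which depends only on the other agents' reports. Put $t_i'=T(v_i(\bs),\bw^i)$, and give agent $i$ the item with probability $f(v_i(\bs)/t_i')$.

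Monotonicity gives $t_i\le t_i'\le t$, so Lemma~\ref{lem:threshold} holds with $t_i'$ in place of $t_i$. The proofs of correctness and approximation used nothing else about $t_i$, so they apply unchanged.

Agent $i$ wins with probability $g_i(v_i(\bs))$, where $g_i(0)=0$ and, by homogeneity of $T$,
\[
g_i(z)=f\Bigl(\frac{z}{T(z,\bw^i)}\Bigr)=f\Bigl(\frac{1}{T(1,\bw^i/z)}\Bigr)\qquad\text{for }z>0 .
\]
This function is non-decreasing and does not depend on her report. Any misreport changes only its argument, so the proof of Lemma~\ref{lem:pay} gives ex-post IC \& IR.

The allocation is computed as before. For the payments, note that $T(z,\bw^i)$ is a maximum of $2n$ affine functions of $z$: one chooses how many of the largest entries of $\bw^i$ to take, and whether to take $z$. Hence $g_i$ is a ratio of two affine functions on each of $O(n)$ explicit intervals, and its integral has a closed form.
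\end{proof}

\end{document}
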